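\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rcr}{\overline{\mathrm{cr}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the crossing bound for\\ $3$-decomposable geometric drawings of $K_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best known geometric drawings of $K_n$ fall into three clusters, a feature captured by the notion of \emph{$3$-decomposability}. \'Abrego, Cetina, Fern\'andez-Merchant, Lea\~nos, and Salazar proved that a $3$-decomposable drawing has at least $\frac{2}{27}(15-\pi^2)\binom n4-O(n^3)$ crossings. Their proof rests on the solution of an extremal problem for digraphs, followed by a long exact calculation. In this paper, we give a short proof that needs neither. We cut each cluster into blocks by parallel lines, apply Lov\'asz's lemma to each line, and complete a square. The proof is self-contained and gives an explicit error term. It also yields their bound on the number of $(\le k)$-sets.
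\end{abstract}

\section{Introduction}

Let $P$ be a set of $n\ge3$ points in the plane, no three of them collinear. An \emph{edge} is a segment joining two points of $P$, and $\rcr(P)$ is the number of pairs of edges that cross. Equivalently, $\rcr(P)$ counts the $4$-subsets of $P$ in convex position. The minimum of $\rcr(P)$ over all $n$-point sets is the \emph{rectilinear crossing number} $\rcr(K_n)$.

Following \'Abrego et al.~\cite{source}, we call $P$ \emph{$3$-decomposable} if it has a partition into \emph{parts} $A$, $B$, $C$ of size $n/3$, and an enclosing triangle, such that each part appears between the other two in the orthogonal projection of $P$ onto some side of the triangle. In a projection with $B$ in the middle, both $A$ and $C$ are at the ends, and similarly for the other projections. Hence \emph{each part can be separated from the other two by a line}. As in~\cite{source}, this is the only consequence of the definition that is needed.

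Our purpose is to give a simple proof of the main theorem of~\cite{source}, which we state with an explicit error term.

\begin{theorem}\label{thm:main}
If $P$ is a $3$-decomposable set of $n$ points, then
\[
\rcr(P)\ \ge\ \frac{2}{27}\left(15-\pi^2\right)\binom n4-\frac{n^3}{6}.
\]
\end{theorem}

The leading constant exceeds $0.380029$. For comparison, the limit of $\rcr(K_n)/\binom n4$ is known to lie between $277/729>0.379972$ and $0.38045$; see~\cite{central} and~\cite{ongoing}, respectively. It is conjectured in~\cite{source} that optimal drawings are $3$-decomposable whenever $3$ divides $n$. That paper also constructs drawings with few crossings, a separate matter that we do not discuss.

The \emph{imbalance} $d(e)$ of an edge $e$ is the absolute difference between the numbers of points of $P$ on the two sides of the line spanned by $e$. Imbalances determine the number of crossings, through an identity due to \'Abrego and Fern\'andez-Merchant~\cite{af} and to Lov\'asz et al.~\cite{lvww}:
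\begin{equation}\label{eq:identity}
4\,\rcr(P)=\sum_e d(e)^2-3\binom n3 .
\end{equation}
So the task is to show that many edges are far from balanced. Our only geometric tool for this is the following form of Lov\'asz's lemma~\cite{lovasz,elss}.

\begin{lemma}\label{lem:line}
Let $\ell$ be a line that misses $P$ and has exactly $a\le n/2$ points of $P$ on one side. Then, for every function $f$,
\[
\sum_{e\text{ crosses }\ell} f\bigl(d(e)\bigr)=\sum_{i=1}^{n-1}\min\{a,i,n-i\}\,f\bigl(|n-2i|\bigr).
\]
In particular, for each integer $m\ge0$, at most $am$ edges with $d(e)<m$ cross $\ell$.
\end{lemma}

Lemma~\ref{lem:line} describes completely the imbalances of the edges between different parts. The difficulty lies in the edges within one part, which are handled by the next statement. Throughout the paper, $t_j:=\binom{j+1}{2}$.

\begin{lemma}\label{lem:blocks}
Let $X$ be a set of $v\le n/2$ points of $P$ that is separated from $P\setminus X$ by a line. Let $m\ge0$ and $s\ge1$ be integers with $m\binom s2\le v$. Then the number of edges $e$ with both endpoints in $X$ and $d(e)\ge m$ is at least
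\begin{equation}\label{eq:blocks}
\sum_{j=1}^{s-1}\frac{t_j}{4}\left(\Bigl(\frac{v}{t_j}-m\Bigr)^2-1\right).
\end{equation}
\end{lemma}

In~\cite{source}, and in its forerunner~\cite{forerunner}, the corresponding estimate is reached in four steps. The nearly balanced edges within a part are encoded as a digraph with degree constraints. An extremal digraph is identified using the work of Balogh and Salazar~\cite{bs}. Its edges are counted exactly from a formula for its indegrees, and the count is compared with the desired bound by a lengthy simplification. We know of no other proof.

Here all four steps are replaced by one observation: if $X$ is cut into blocks by parallel lines, then every edge between two blocks crosses one of the lines, and by Lemma~\ref{lem:line} few such edges are nearly balanced. Cutting by parallel lines is the device behind the classical $O(n^{3/2})$ bound on halving lines~\cite{lovasz,elss}; see Welzl~\cite{welzl} for bounds that treat several imbalances at once. What we add is that blocks whose sizes are, up to rounding, in \emph{arithmetic progression} give the full bound of~\cite{source}, so that no extremal digraph has to be found. The separate treatment of edges between and within parts, and the series that produces $\pi^2$, are taken from~\cite{source}.

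The same two lemmas give the other lower bound of~\cite{source}. A \emph{$k$-set} is a set of $k$ points of $P$ cut off by a line, and $\chi_{\le k}(P)$ is the total number of $i$-sets with $1\le i\le k$. For real $r$, we let $\binom r2$ be $r(r-1)/2$ if $r\ge2$, and $0$ otherwise.

\begin{theorem}\label{thm:ksets}
If $P$ is a $3$-decomposable set of $n$ points and $1\le k<n/2$, then
\[
\chi_{\le k}(P)\ \ge\ 3\binom{k+1}{2}+3\binom{k+1-n/3}{2}+3\sum_{j\ge2}j(j+1)\binom{k+1-c_jn}{2},
\]
where $c_j:=\frac12-\frac1{3j(j+1)}$.
\end{theorem}

(In~\cite{source} the sum is stopped at an index beyond which all terms are zero.)

Theorems~\ref{thm:main} and~\ref{thm:ksets} are derived from the lemmas in Sections~\ref{sec:main} and~\ref{sec:ksets}, independently of each other. The lemmas are proved in Sections~\ref{sec:line} and~\ref{sec:blocks}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

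For completeness, we first recall the proof of~\eqref{eq:identity}. The line spanned by an edge $e$ separates $\frac14\bigl((n-2)^2-d(e)^2\bigr)$ pairs of the remaining points. When we sum over all edges, four points in convex position contribute $2$ (the diagonals), and any other four points contribute $3$ (the edges at the inner point). The sum is therefore $3\binom n4-\rcr(P)$, and so
\[
\sum_e d(e)^2-4\,\rcr(P)=(n-2)^2\binom n2-12\binom n4=3\binom n3 .
\]

Now let $P$ be $3$-decomposable and put $v:=n/3$. An edge is \emph{monochromatic} if its endpoints belong to the same part, and \emph{bichromatic} otherwise. For each part, fix a line that separates it from the other two. A bichromatic edge crosses exactly two of these three lines, and a monochromatic edge crosses none. Thus Lemma~\ref{lem:line} gives, for every $f$,
\begin{equation}\label{eq:bi}
\sum_{e\text{ bichromatic}}f\bigl(d(e)\bigr)=\frac32\sum_{i=1}^{n-1}\min\{v,i,n-i\}\,f\bigl(|n-2i|\bigr).
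\end{equation}

\subsection{Calculating the bichromatic contribution}

\begin{proposition}\label{pro:bi}
The sum of $d(e)^2$ over the bichromatic edges equals $5v^4-2v^2$.
\end{proposition}

\begin{proof}
The coefficient $\min\{v,i,n-i\}$ counts the integers $h\in[1,v]$ with $h\le i\le n-h$. Writing $u=n-2h+1$, we see from~\eqref{eq:bi} that the sum is
\[
\frac32\sum_{h=1}^{v}\sum_{i=h}^{n-h}(n-2i)^2=\frac12\sum_{u}(u^3-u),
\]
where $u$ runs through $v+1,v+3,\dots,3v-1$. These values add up to $2v^2$, and $u^3-u=\frac18\bigl((u+1)^4-(u-1)^4\bigr)-2u$. Telescoping gives $\frac12(10v^4-4v^2)$.
\end{proof}

\subsection{Bounding the monochromatic contribution}

\begin{proposition}\label{pro:mono}
The sum of $d(e)^2$ over the monochromatic edges is at least $(10-\pi^2)v^4-2v^3$.
\end{proposition}

\begin{proof}
For real $x\ge0$, let $N(x)$ be the number of monochromatic edges with $d(e)>x$. Apply Lemma~\ref{lem:blocks} to each part, with $m=\lfloor x\rfloor+1$ and with $s$ the least positive integer such that $v/t_s<x+2$. The hypothesis holds because $\binom s2=t_{s-1}$ and $m\le x+1$. For $j<s$, the number $y=v/t_j-m$ satisfies $y-1\ge v/t_j-2-x\ge0$, and hence $y^2-1\ge(y-1)^2\ge(v/t_j-2-x)^2$. With the notation $z_+:=\max\{z,0\}$, we obtain
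\[
N(x)\ \ge\ \frac34\sum_{j\ge1}t_j\Bigl(\frac{v}{t_j}-2-x\Bigr)_+^2 .
\]
Now $\int_0^\infty 2x(c-x)_+^2\,dx=c_+^4/6$, and $(z-2)_+^4\ge z^4-8z^3$ for $z\ge0$ by convexity. So the sum that we want is
\[
\int_0^\infty 2x\,N(x)\,dx\ \ge\ \frac18\sum_{j\ge1}t_j\Bigl(\frac v{t_j}-2\Bigr)_+^4\ \ge\ \frac{v^4}{8}\sum_{j\ge1}\frac1{t_j^{3}}-v^3\sum_{j\ge1}\frac1{t_j^{2}} .
\]
To evaluate the series, put $w_j:=\frac1{2t_j}=\frac1j-\frac1{j+1}$. Then
\[
w_j^2=\frac1{j^2}+\frac1{(j+1)^2}-2w_j
\qquad\text{and}\qquad
w_j^3=\frac1{j^3}-\frac1{(j+1)^3}-3w_j^2 .
\]
Since $\sum w_j=1$, it follows that $\sum w_j^2=\pi^2/3-3$ and $\sum w_j^3=10-\pi^2$. Thus $\sum t_j^{-3}=8(10-\pi^2)$ and $\sum t_j^{-2}<2$.
\end{proof}

Substituting Propositions~\ref{pro:bi} and~\ref{pro:mono} into~\eqref{eq:identity}, and using $3\binom n3\le14v^3$, we get
\[
4\,\rcr(P)\ \ge\ (15-\pi^2)v^4-18v^3 .
\]
Since $v=n/3$ and $n^4\ge24\binom n4$, Theorem~\ref{thm:main} follows. \qed

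\section{Proof of Theorem~\ref{thm:ksets}}\label{sec:ksets}

For $i<n/2$, it is well known that there are as many $i$-sets as edges of imbalance $n-2i$. Indeed, let a direction make a full turn. The set of the first $i$ points in that direction changes once for each such edge, and each $i$-set appears during a single arc of directions.

Put $v:=n/3$ and $m:=n-2k-1$. All imbalances have the parity of $n$, so $\chi_{\le k}(P)$ is the number of edges with $d(e)\ge m$. By~\eqref{eq:bi}, the number of bichromatic edges among them is
\[
3\sum_{i=1}^k\min\{v,i\}=3\binom{k+1}2-3\binom{k+1-v}2 .
\]
For $j\ge1$, let $r_j:=k+1-c_jn=\frac12(v/t_j-m+1)$. The $j$th term of~\eqref{eq:blocks} equals $j(j+1)\,r_j(r_j-1)/2$. Let $s$ be the least positive integer with $r_s<2$. Then $mt_{s-1}\le v$, so Lemma~\ref{lem:blocks} shows that at least $3\sum_{j\ge1}j(j+1)\binom{r_j}2$ monochromatic edges have $d(e)\ge m$. The term $j=1$ contributes $6\binom{k+1-v}{2}$, and adding the two counts gives the theorem. \qed

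\section{Proof of Lemma~\ref{lem:line}}\label{sec:line}

We use the standard sweep through all directions (cf.~\cite{gp} and \cite[Proposition~1]{source}). After rotating $\ell$ slightly, choose coordinates in which $\ell$ is vertical, the set $L$ of points to its left has size $a$, and no edge is vertical. An edge has \emph{level} $i$ if exactly $i-1$ points lie below its line. Its imbalance is then $|n-2i|$, so it suffices to show that exactly $\min\{a,i,n-i\}$ edges of level $i$ cross $\ell$.

For a real $\tau$ that is not the slope of an edge, let $S(\tau)$ consist of the $i$ points $(x,y)\in P$ with the smallest values of $y-\tau x$. As $\tau$ increases, $S(\tau)$ changes exactly when $\tau$ passes the slope of an edge of level $i$. At that moment the left endpoint of the edge leaves $S(\tau)$ and the right endpoint enters. Hence $|S(\tau)\cap L|$ drops by one if the edge crosses $\ell$, and is unchanged otherwise. Initially $S(\tau)$ consists of the $i$ leftmost points, and eventually of the $i$ rightmost points. Since $a\le n/2$, the total drop is
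\[
\min\{a,i\}-\max\{0,a+i-n\}=\min\{a,i,n-i\}.
\]
The last assertion of the lemma follows because at most $m$ integers $i$ satisfy $|n-2i|<m$. \qed

\section{Proof of Lemma~\ref{lem:blocks}}\label{sec:blocks}

There is nothing to prove if $s=1$, so let $s\ge2$. Let $N$ be the number of edges to be bounded. Take a line $\ell$ that separates $X$ from $P\setminus X$ and is parallel to no edge. Using $s-1$ lines parallel to $\ell$, cut $X$ into consecutive blocks of sizes $b_0,b_1,\dots,b_{s-1}$, numbered away from $\ell$. The sizes are chosen below and may be zero.

Exactly $\frac12\bigl(v^2-\sum b_i^2\bigr)$ edges join different blocks, and each of them crosses a cutting line. The $i$th cutting line has $b_i+\dots+b_{s-1}\le n/2$ points of $P$ beyond it. By Lemma~\ref{lem:line}, it is crossed by at most $m(b_i+\dots+b_{s-1})$ edges with $d(e)<m$. Discarding these edges for $i=1,\dots,s-1$, we find that
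\begin{equation}\label{eq:square}
N\ \ge\ \frac12\Bigl(v^2-\sum_{i=0}^{s-1}b_i^2\Bigr)-m\sum_{i=0}^{s-1}i\,b_i
\ =\ \frac12\Bigl(v^2+m^2\sum_{i=0}^{s-1}i^2-\sum_{i=0}^{s-1}(b_i+mi)^2\Bigr).
\end{equation}

The best choice is now evident: the $s$ integers $b_i+mi$ should be as equal as possible. The condition $\sum b_i=v$ says that their mean is $\mu:=v/s+m(s-1)/2$, so we take each of them to be $\lfloor\mu\rfloor$ or $\lceil\mu\rceil$, with mean $\mu$. The hypothesis $m\binom s2\le v$ gives $\lfloor\mu\rfloor\ge m(s-1)$, so no $b_i$ is negative. Numbers in an interval of length one have variance at most $1/4$, and thus $\sum(b_i+mi)^2\le s\mu^2+s/4$. Therefore~\eqref{eq:square} yields
\begin{equation}\label{eq:closed}
N\ \ge\ \frac{s-1}{2s}\,v^2-\frac{s-1}{2}\,mv+\frac{s^3-s}{24}\,m^2-\frac s8 .
\end{equation}
On the other hand, $\sum_{j<s}1/t_j=2(s-1)/s$ and $\sum_{j<s}t_j=(s^3-s)/6$, so~\eqref{eq:blocks} equals
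\[
\frac{s-1}{2s}\,v^2-\frac{s-1}{2}\,mv+\frac{s^3-s}{24}\,m^2-\frac{s^3-s}{24}.
\]
For $s\ge2$, this is at most the right-hand side of~\eqref{eq:closed}. \qed

\begin{remark}
Theorem~\ref{thm:ksets} is proved in~\cite{source} more generally for $3$-decomposable allowable sequences, and our argument covers that case too. Give a pair of elements the imbalance $|n-2i|$ if it is transposed in positions $i$ and $i+1$; this does not depend on the halfperiod. Let $L$ be an initial segment of some permutation, and start a halfperiod there. Every transposition between $L$ and its complement moves the element of $L$ to the right, so Section~\ref{sec:line} applies with $S$ the set of elements in the first $i$ positions. Each of the three parts is an initial segment of some permutation, and Section~\ref{sec:blocks} applies with blocks consisting of consecutive elements of that permutation. The count in Section~\ref{sec:ksets} then bounds the number of transpositions with $i\le k$ or $i\ge n-k$.
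\end{remark}

\end{document}
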